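# Essentially fair clusterings from a single flow network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercea et al. proved that any clustering can be made *essentially fair* without changing its centers, at a cost linear in its original cost and in the cost of an optimal fractional fair clustering. Their proof and its later variants solve a linear program and round the solution. We give a short proof in which the linear program disappears. We show that the cluster sizes can be kept along with the centers. Fairness then becomes a set of arc capacities, and one flow network both finds and rounds the assignment.

This gives the original constants for $k$-supplier, $k$-median and facility location, and smaller ones for $k$-means. The sharper constant for $k$-center takes a few more lines and still uses a linear program. The same network also shortens the proof of the $5/7$-approximation for exactly fair $k$-center/$k$-supplier.

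## 1 Introduction

A university has divided its students into tutorial groups by place of residence and has booked a room for each group. It then notices that some groups are far from representative of the student body. Any repair will lengthen some commutes. One might expect that a cheap repair must also resize the groups, for instance by merging two lopsided ones. We show that it suffices to let students trade seats.

In *fair clustering*, introduced by Chierichetti et al. [4], the points are colored, and the share of each color in each cluster must lie in a prescribed range. Bercea et al. [1] call a clustering *essentially fair* if its cluster sizes and color counts are roundings of those of a fair fractional clustering. Their main theorem makes any clustering essentially fair at bounded cost.

Their proof solves a linear program, moves each of its clusters to a nearby given center, and rounds the result in a flow network. Bera et al. [2] independently found a shorter cost analysis, but their rounding allows a larger violation. The simplest proof we know of combines the analysis of [2] with the rounding of [1]. It needs general linear programming because the bounds on the color counts depend on the unknown cluster sizes.

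We remove these unknowns. Every fair fractional clustering can be cut into one fair piece of mass $1$ per input point, and each piece can take the seat of its point. So there is a cheap fair fractional assignment with the *given* cluster sizes. With the sizes fixed, finding the best such assignment is a flow problem, in the same network that is needed for rounding anyway.

We number the results as in [1], where Theorem 2 is the main theorem. Let $c^*$ denote the optimal connection cost of a fair fractional clustering.

**Theorem 1.** *With exact preservation of ratios, fair $k$-center has a $5$-approximation and fair $k$-supplier has a $7$-approximation.*

**Theorem 2.** *Given any solution $(S,\phi)$ of cost $\bar c$, one can compute in polynomial time an essentially fair assignment to $S$ with either of the following guarantees.*

*(a) Every cluster has the same size as under $\phi$. The cost is at most $2c^*+\bar c$ for $k$-center, $k$-supplier, $k$-median and facility location, and at most $6c^*+3\bar c$ for $k$-means.*

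*(b) For $k$-center, the cost is at most $c^*+\bar c$.*

**Corollary 3.** *An $\alpha$-approximation for the unconstrained problem yields an essentially fair approximation with factor $\alpha+1$ for $k$-center, $\alpha+2$ for $k$-supplier, facility location and $k$-median, and $3\alpha+6$ for $k$-means.*

The bounds in [1] are $c^{LP}+\bar c$ for $k$-center, $12c^{LP}+8\bar c$ for $k$-means, and $2c^{LP}+\bar c$ otherwise. Here $c^{LP}\ge c^*$ is the value of the fair LP relaxation, so Theorem 2 contains all of them. With the values of $\alpha$ used in [1], Corollary 3 gives $3/5/3.488/4.675/25.071$ in place of $3/5/3.488/4.675/62.856$.

The new proof has two advantages. First, part (a), which already gives the linear bound for all five objectives, uses only the triangle inequality and network flows. Second, its conclusion is stronger. Capacities and lower bounds on cluster sizes that $\phi$ respects are still respected, and every cluster $C$ has between $\lfloor \ell_h|C|\rfloor$ and $\lceil u_h|C|\rceil$ points of color $h$, where $[\ell_h,u_h]$ is the prescribed range.

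Part (b) and Theorem 1 still use a linear program. For these two statements we only shorten the arguments of [1]. We prove Theorem 2 in Section 2 and Theorem 1 in Section 3.

**Additional related work.** The closest precursor of our approach is due to Böhm et al. [3]. For perfectly balanced clustering with equally large color classes, they cluster one color and let the other colors follow along matchings. They also note that known cluster sizes reduce the assignment to a transportation problem, and they enumerate the sizes when $k$ is constant. Davidson and Ravi [6] use total unimodularity to repair a given clustering. Funk et al. [7] split LP clusters among several given centers so that none is left empty. We have not found the size-preserving Lemma 5 in earlier work.

Our network is that of [1], closed up into a circulation. Rounding along cycles is classical (see, e.g., [8]), and we include its proof.

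### Preliminaries

**Points and colors.** The set $P$ of $n$ points is partitioned into color classes $P_1,\dots,P_g$. Centers come from a set $L$ of locations, and $d$ is a metric on $P\cup L$. For $k$-center, $L=P$. For $k$-means, $L$ is Euclidean space. Otherwise $L$ is finite. Each color $h$ has rational bounds $0\le\ell_h\le u_h$.

**Fairness.** A *fractional cluster* is a vector $v\in\mathbb R_{\ge0}^P$. Write $\operatorname{mass}(v)=\sum_{j\in P}v_j$ and $\operatorname{mass}_h(v)=\sum_{j\in P_h}v_j$. We call $v$ *fair* if
$$\ell_h\operatorname{mass}(v)\le \operatorname{mass}_h(v)\le u_h\operatorname{mass}(v)\qquad\text{for all }h.$$
Nonnegative combinations of fair clusters are fair.

A *fractional assignment* $x$ to a finite set of centers consists of a fractional cluster $x_i$ for each center $i$, with $\sum_i x_{ij}=1$ for all $j\in P$. It is fair if every $x_i$ is fair. We identify integral assignments with maps from points to centers, and we assume that a fair assignment exists.

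**Objectives.** The connection cost $\operatorname{cost}(x)$ is

- the radius $\max\{d(i,j):x_{ij}>0\}$ for $k$-center and $k$-supplier,
- $\sum_{i,j}x_{ij}\,d(i,j)$ for $k$-median and facility location,
- $\sum_{i,j}x_{ij}\,d(i,j)^2$ for $k$-means.

A *solution* consists of centers $S\subseteq L$ and an assignment $\phi:P\to S$. In facility location it also pays the nonnegative opening costs of $S$. In the other problems it must satisfy $|S|\le k$.

Let $c^*$ be the infimum of $\operatorname{cost}(x)$ over all fair fractional assignments to any finite subset of $L$. This ignores opening costs and the bound $k$. Hence $c^*$ is at most the fair optimum $\mathrm{OPT}$, and at most the LP value $c^{LP}$ of [1].

**Definition 4 (Essential fairness [1]).** An integral assignment $z$ to $S$ *rounds* a fractional assignment $x$ to $S$ if, for all $i\in S$ and all $h$,
$$\lfloor \operatorname{mass}_h(x_i)\rfloor\le \operatorname{mass}_h(z_i)\le\lceil \operatorname{mass}_h(x_i)\rceil
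\quad\text{and}\quad
\lfloor \operatorname{mass}(x_i)\rfloor\le \operatorname{mass}(z_i)\le\lceil \operatorname{mass}(x_i)\rceil .$$
It is *essentially fair* if it rounds some fair $x$.

**Tools.** Given a network with rational arc costs and rational lower and upper arc bounds, a combinatorial polynomial-time algorithm finds a minimum-cost circulation or reports that none is feasible [11]. For Theorems 1 and 2(b) only, we also use that rational systems of linear inequalities can be solved in polynomial time [9].

## 2 Essentially fair clustering from any starting solution

Fix a solution $(S,\phi)$ and let $n_i=|\phi^{-1}(i)|$ for $i\in S$. Step 1 shows that a cheap fair fractional assignment with these sizes exists. It is used only in the analysis. Step 2 is the algorithm.

### 2.1 Step 1: Keeping the cluster sizes

**Lemma 5.** *For every fair fractional assignment $x$, to any centers, there is a fair fractional assignment $\hat x$ to $S$ with $\operatorname{mass}(\hat x_i)=n_i$ for all $i\in S$ and*
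$$\operatorname{cost}(\hat x)\le 2\operatorname{cost}(x)+\operatorname{cost}(\phi).$$
*For $k$-means, the right-hand side is multiplied by $3$.*

*Proof.* Let $a$ range over the centers of $x$ with $x_a\ne0$. For $p\in P$ and $i\in S$, put
$$v_p=\sum_a x_{ap}\,\frac{x_a}{\operatorname{mass}(x_a)},\qquad \hat x_i=\sum_{p\in\phi^{-1}(i)}v_p .$$
Each $v_p$ is a convex combination of fair clusters of mass $1$, so $\hat x_i$ is fair and has mass $n_i$. Moreover, $\sum_p v_p=\sum_a x_a$ is the all-ones vector, so $\hat x$ is an assignment.

For every triple $(a,j,p)$, the assignment $\hat x$ sends the amount $w_{ajp}=x_{aj}x_{ap}/\operatorname{mass}(x_a)$ of the point $j$ to the center $\phi(p)$, over the distance
$$d(j,\phi(p))\le d(j,a)+d(a,p)+d(p,\phi(p)).\tag{1}$$
For the radius objectives, $w_{ajp}>0$ implies that the three terms are at most $\operatorname{cost}(x)$, $\operatorname{cost}(x)$ and $\operatorname{cost}(\phi)$.

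For the other objectives, sum (1) with the weights $w_{ajp}$. Since
$$\sum_p w_{ajp}=x_{aj},\qquad \sum_j w_{ajp}=x_{ap},\qquad \sum_{a,j}w_{ajp}=1,$$
the three terms contribute exactly $\operatorname{cost}(x)$, $\operatorname{cost}(x)$ and $\operatorname{cost}(\phi)$. For $k$-means, first square (1) and use $(r+s+t)^2\le3(r^2+s^2+t^2)$. ∎

### 2.2 Step 2: Finding and rounding a circulation

Take a node $t$ and separate nodes for the points $j\in P$, the centers $i\in S$, and the center–color pairs $(i,h)$. For all $i\in S$, all colors $h$ and all $j\in P_h$, the network contains the arcs
$$t\xrightarrow{\quad 1\quad} j\xrightarrow{\quad x_{ij}\quad}(i,h)\xrightarrow{\ \operatorname{mass}_h(x_i)\ } i\xrightarrow{\ \operatorname{mass}(x_i)\ }t .$$
The labels identify the fractional assignments $x$ to $S$ with the nonnegative circulations that carry one unit on every arc $t\to j$. The arc $j\to(i,h)$ costs $d(i,j)$, or $d(i,j)^2$ for $k$-means. All other arcs are free.

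**Lemma 6.** *Given a rational fractional assignment $x$ to $S$, one can compute in polynomial time an integral assignment $z$ that rounds $x$ and satisfies $\operatorname{cost}(z)\le\operatorname{cost}(x)$.*

*Proof.* By flow conservation, no node meets exactly one arc with non-integral flow. So as long as such arcs exist, they contain an undirected cycle. Push flow around this cycle, in a direction that does not increase the cost of the circulation, until one of its arcs becomes integral.

An integral arc is never changed. Hence there is at most one round per arc, and every arc ends at the floor or ceiling of its initial flow. In particular, unused arcs remain unused, so the radius does not increase either. ∎

*Proof of Theorem 2.* (a) Require flow exactly $n_i$ on the arc $i\to t$, and flow in $[\ell_hn_i,\,u_hn_i]$ on the arc $(i,h)\to i$. The feasible circulations are now precisely the fair fractional assignments to $S$ with cluster masses $n_i$.

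Compute a cheapest one. For the radius objectives, do so by trying each of the at most $n|S|$ point–center distances as a threshold, deleting the costlier arcs, and taking the smallest feasible threshold. Then apply Lemma 6.

The result is essentially fair, and its cluster sizes are the integers $n_i$. Its connection cost obeys the bound of Lemma 5 for every fair $x$, and hence with $c^*$ in place of $\operatorname{cost}(x)$. The opening costs of $S$, if any, are unchanged and are included in $\bar c$.

(b) For $k$-center, every center $a$ of a fair fractional assignment $x$ is itself a point. As in [1], moving each cluster $x_a$ to $\phi(a)$ gives a fair fractional assignment to $S$ of radius at most $\operatorname{cost}(x)+\bar c$. So the smallest radius of a fair fractional assignment to $S$ is at most $c^*+\bar c$. Find one of smallest radius by solving the linear assignment and fairness constraints for each threshold, and apply Lemma 6. ∎

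Corollary 3 follows from $c^*\le\mathrm{OPT}$ and $\bar c\le\alpha\,\mathrm{OPT}$.

*Remark.* The sizes cannot be kept in part (b). On a line, place five red points at $-1$, five blue points at $1$, and one point of each color at $0$. Require equal shares of the two colors. With centers at all three positions, $\bar c=0$ and $c^*\le1$. An essentially fair cluster of five points rounds a fair cluster of mass greater than $4$, so it contains at least two blue points. Keeping five points in the cluster at $-1$ therefore forces radius $2$.

## 3 Exactly fair $k$-center and $k$-supplier

Now let $\ell_h=u_h=|P_h|/n$. We follow the strategy of [1], which chooses centers as Khuller and Sussmann [10] do and passes remainders up a tree in the spirit of Cygan et al. [5]. We pass on fractions of whole fair clusters, so the colors need no separate treatment and Lemma 6 does all the rounding. One argument covers both objectives.

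Let $m$ be the least positive integer such that $m|P_h|/n$ is an integer for all $h$. The size of every fair integral cluster is a multiple of $m$. Conversely, if the mass of a fair fractional cluster is a multiple of $m$, then all its color masses are integers.

*Proof of Theorem 1.* We try every point–location distance as the value $\tau$ and return the best fair solution found with at most $k$ centers. So assume $\tau=\mathrm{OPT}$, and fix an optimal clustering.

Put $e=0$ for $k$-center and $e=\tau$ for $k$-supplier. Every point has a location within distance $e$. Every nonempty optimal cluster has diameter at most $2\tau$. It also has a *hub* in $P$ within distance $\tau+e$ of all its members, namely its center for $k$-center and any member for $k$-supplier.

Join two points if their distance is at most $\tau+e$. Each optimal cluster lies, together with its hub, in one component of this graph. We treat each component $K$ separately. As a union of optimal clusters, $K$ has size divisible by $m$.

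**Choosing anchors.** Start with any anchor $p_1\in K$. Call a point of $K$ *covered* if it is within $2\tau$ of an anchor. While $K$ has uncovered points, one of them is adjacent to a covered point, and we make it the next anchor.

This yields $p_1,\dots,p_s$, where each $p_i$ with $i>1$ is within $3\tau+e$ of some $p_{\pi(i)}$ with $\pi(i)<i$. These anchors are more than $2\tau$ apart, so they lie in distinct optimal clusters. Hence there are at most $k$ anchors over all components.

**A fractional assignment.** By linear programming, find fair fractional clusters $v_i,v_i'$ for $i=1,\dots,s$ that sum to the indicator vector of $K$ and satisfy:

- $v_i$ has mass $m$ and is supported within distance $2\tau$ of $p_i$;
- $v_i'$ is supported within distance $3\tau+e$ of $p_i$.

Such clusters exist. Let $v_i$ be $m/|C|$ times the indicator vector of the optimal cluster $C$ containing $p_i$. Then put whatever remains of each optimal cluster into $v'_i$ for an anchor $p_i$ that covers its hub.

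**Passing on remainders.** Start with $x_i=v_i+v_i'$. For $i=s,s-1,\dots,2$, let $\delta\in[0,m)$ be the current value of $\operatorname{mass}(x_i)$ modulo $m$, and move $(\delta/m)\,v_i$ from $x_i$ to $x_{\pi(i)}$.

Before its turn, $x_i$ only grows, so it still contains all of $v_i$. After its turn, it does not change. At the end, every $x_i$ is therefore a nonnegative combination of fair clusters, supported within distance $2\tau+(3\tau+e)$ of $p_i$. The masses of $x_2,\dots,x_s$ are multiples of $m$. So is the mass of $x_1$, since the total is $|K|$.

**Rounding.** All color masses are now integers. Lemma 6, applied to $K$ with the anchors as centers, thus preserves them and returns an exactly fair integral assignment of radius at most $5\tau+e$. Finally, replace each anchor by a location within distance $e$. The radius is at most $5\tau+2e$, which is $5\tau$ for $k$-center and $7\tau$ for $k$-supplier. ∎

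## References

[1] I. O. Bercea, M. Groß, S. Khuller, A. Kumar, C. Rösner, D. R. Schmidt, M. Schmidt. On the cost of essentially fair clusterings. APPROX 2019. arXiv:1811.10319.

[2] S. K. Bera, D. Chakrabarty, N. J. Flores, M. Negahbani. Fair algorithms for clustering. NeurIPS 2019. arXiv:1901.02393.

[3] M. Böhm, A. Fazzone, S. Leonardi, C. Schwiegelshohn. Fair clustering with multiple colors. arXiv:2002.07892, 2020.

[4] F. Chierichetti, R. Kumar, S. Lattanzi, S. Vassilvitskii. Fair clustering through fairlets. NIPS 2017.

[5] M. Cygan, M. Hajiaghayi, S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. FOCS 2012.

[6] I. Davidson, S. S. Ravi. Making existing clusterings fairer: Algorithms, complexity results and insights. AAAI 2020.

[7] N. Funk, A. Hennes, J. Hillebrand, S. Sturm. Constant-factor approximations for doubly constrained fair $k$-center, $k$-median and $k$-means. SWAT 2026. arXiv:2604.16061.

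[8] R. Gandhi, S. Khuller, S. Parthasarathy, A. Srinivasan. Dependent rounding and its applications to approximation algorithms. J. ACM 53, 2006.

[9] L. G. Khachiyan. A polynomial algorithm in linear programming. Soviet Math. Doklady 20, 1979.

[10] S. Khuller, Y. J. Sussmann. The capacitated $k$-center problem. SIAM J. Discrete Math. 13, 2000.

[11] É. Tardos. A strongly polynomial minimum cost circulation algorithm. Combinatorica 5, 1985.
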